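\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\tilde{O}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}

\title{Maximal Matching in Sliding Windows:\\ A Polynomial Separation from Insertion-Only Streams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In an insertion-only stream, the greedy algorithm finds a maximal matching of an $n$-vertex graph while storing $O(n)$ edges. With arbitrary deletions, the problem requires $\Omega(n^2)$ bits, as shown by Dark and Konrad [CCC 2020]. We study the sliding-window model, where the graph consists of the $L$ most recent edges. The matching algorithms known for this model, starting with that of Crouch, McGregor, and Stubbs [ESA 2013], all give up maximality.

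Our main result is that this is unavoidable in near-linear space: reporting a maximal matching of the window requires $n^{1+\Omega(1)}$ bits, even for randomized algorithms on bipartite graphs. More precisely, for every $\gamma>0$ the space is at least $n(L/n)^{1/2-\gamma}$ whenever $L/n$ lies between a large constant and a small power of $n$. The proof also shows that for $k$ long overlapping windows, with $k$ in the same range, running $k$ separate copies of the greedy algorithm is nearly optimal.

We complement this with a deterministic algorithm that stores $O(n+n(L/n)^{2/3})$ words, which is $O(n^{5/3})$ for simple graphs. Thus, for maximal matching, sliding windows are polynomially harder than insertion-only streams and polynomially easier than dynamic streams.
\end{abstract}

\section{Introduction}

In many applications of graph streams, only the recent edges matter. The sliding-window model~\cite{DGIM02} captures this by restricting every query to the $L$ most recent items. Crouch, McGregor, and Stubbs~\cite{CMS13} brought the model to graphs. They showed that connectivity, bipartiteness, approximate minimum spanning trees, and cut sparsifiers can all be handled in \emph{semi-streaming} space $\tO(n)$,\footnote{The notation $\tO(\cdot)$ suppresses factors polylogarithmic in $n$ and $L$, and any dependence on an accuracy parameter.} just as if edges never expired.

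Matchings have proved more resistant. In an insertion-only stream, the greedy algorithm keeps an arriving edge whenever both its endpoints are unmatched~\cite{FKMSZ05}. It stores at most $n/2$ edges and ends with a \emph{maximal} matching, that is, one that touches every edge. This gives a $2$-approximation of both maximum matching and minimum vertex cover, and for matching no better constant is possible in one semi-streaming pass~\cite{AJX26b}. In a sliding window, however, a kept edge eventually expires, and the edges that were discarded on its account may become uncovered. The known algorithms therefore aim only for a large matching. They achieve a $(3+\eps)$-approximation in space $\tO(n)$~\cite{CMS13} and a $(2+\eps)$-approximation in space $\tO(\sqrt{nL})$~\cite{ADKN23}. This leaves a basic question open.
\begin{quote}
\emph{Can a maximal matching of a sliding window be maintained in semi-streaming space?}
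\end{quote}
To our knowledge, no algorithm better than storing the window was known, and no lower bound beyond the size of the output. We show that the answer is negative.

We now make the model precise. The input is a sequence of edges $e_1,e_2,\dots$ on the vertex set $[n]=\{1,\dots,n\}$. The \emph{window} at time $\tau$ is the graph formed by the edges $e_i$ with $\tau-L<i\le\tau$. A \emph{sliding-window algorithm} reads the stream once and must be able to report a maximal matching of the window at any time. An algorithm with \emph{hop} $h$ has the easier task of answering only at the times $L,L+h,L+2h,\dots$. A randomized algorithm must, on every fixed stream, give each individual answer correctly with probability at least $2/3$.

Our lower bounds count bits and hold for very general algorithms. An algorithm with space $s$ has a state in $\{0,1\}^s$, which it updates after each arrival and from which it computes its answers. The updates and answers may depend arbitrarily on the current time and on a random string, neither of which is charged to the space. We even show the algorithm each edge a second time when that edge leaves the window. Our upper bound needs none of these allowances, and it counts words of $O(\log(n+L))$ bits.

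\subsection{Results}

\subparagraph*{Lower Bounds.}
Our main result, proved in Section~\ref{sec:lower}, is the following.

\begin{theorem}\label{thm:main}
For every $\gamma\in(0,1/2)$ there are constants $c,d_0>0$ such that, whenever $d_0n\le L\le n^2/50$, every randomized sliding-window algorithm for maximal matching uses at least
\[
 n\cdot\min\{L/n,\;n^{c}\}^{1/2-\gamma}
\]
bits. This holds even if the stream describes a bipartite graph and repeats no edge.
\end{theorem}

In particular, $n^{1+\Omega(1)}$ bits are necessary for $L=\lfloor n^{1+\delta}\rfloor$ and every fixed $\delta\in(0,1)$. We derive Theorem~\ref{thm:main} from a lower bound for algorithms that answer only occasionally.

\begin{theorem}\label{thm:hop}
For every $\gamma\in(0,1)$ there are constants $c,k_0>0$ such that, whenever $k_0\le k\le n^c$, $h\ge kn$, and $kh\le L\le n^2/50$, every randomized algorithm for maximal matching with window length $L$ and hop $h$ uses at least $nk^{1-\gamma}$ bits. This holds even if the stream describes a bipartite graph and repeats no edge.
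\end{theorem}

When $L=kh$, each edge belongs to at most $k$ of the queried windows. One copy of the greedy algorithm per window then solves the problem with $O(kn\log n)$ bits, so Theorem~\ref{thm:hop} is tight up to a factor of $O(k^\gamma\log n)$. Although consecutive windows share all but a $1/k$ fraction of their edges, almost no space can be saved by treating them together.

\subparagraph*{A Subquadratic Algorithm.}
Expirations are nevertheless easier than arbitrary deletions, for which $\Omega(n^2)$ bits are needed~\cite{DK20}. The next theorem is proved in Section~\ref{sec:upper}.

\begin{theorem}\label{thm:upper}
There is a deterministic sliding-window algorithm for maximal matching in general graphs that stores $O(n+n^{1/3}L^{2/3})$ words. For $L\le n^2$, this is $O(n^{5/3})$ words.
\end{theorem}

Table~\ref{tab:results} compares these bounds with earlier ones. Our results settle the semi-streaming question, but they do not determine the exact space complexity. The exponents $1/2$ and $2/3$ of $L/n$ do not match, and the constant $c$ given by our proof is very small.

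\begin{table}[t]
\centering
\begin{tabular}{|llll|}
\hline
model & guarantee & space & reference\\
\hline\hline
insertion-only & maximal & $\tO(n)$ & \cite{FKMSZ05}\\
at most $K$ deletions & maximal & $\tilde\Theta(n\sqrt K)$ & \cite{KKD25}\\
dynamic & maximal & $\Theta(n^2)$ & \cite{DK20}\\
\hline
sliding window & $3+\eps$ & $\tO(n)$ & \cite{CMS13}\\
 & $2+\eps$ & $\tO(n(L/n)^{1/2})$ & \cite{ADKN23}\\
 & maximal & $\tO(n(L/n)^{2/3})$ & Theorem~\ref{thm:upper}\\
 & maximal & $\ge n(L/n)^{1/2-\gamma}$ for $d_0n\le L\le n^{1+c}$ & Theorem~\ref{thm:main}\\
\hline
\end{tabular}
\caption{Space in bits for one-pass randomized matching algorithms, assuming $L\ge n$. A numerical guarantee is an approximation factor for maximum matching.}
\label{tab:results}
\end{table}

\subsection{Related Work and Models}

\subparagraph*{Sliding Windows.}
The $(3+\eps)$-approximation of~\cite{CMS13} builds on the smooth histograms of Braverman and Ostrovsky~\cite{BO07}. Krauthgamer and Reitblat~\cite{KR22} extended that framework to subadditive functions and applied it to matching size and vertex cover. For weighted matching, Biabani, de Berg, and Monemizadeh~\cite{BBM21} obtained the factor $3.5+\eps$ in semi-streaming space, and Alexandru, Dvo\v{r}\'ak, Konrad, and Naidu~\cite{ADKN23} improved it to $3+\eps$. The $(2+\eps)$-approximation in~\cite{ADKN23} buffers a block of the stream, processes it backwards, and then continues forwards from a few starting points. Our algorithm has the same outline, but it has to continue from all starting points. Separations between sliding windows and insertion-only streams are known for other problems, including exact counting~\cite{DGIM02} and metric diameter~\cite{CSS16}.

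\subparagraph*{Maximal Matching with Deletions.}
Dark and Konrad~\cite{DK20} proved the $\Omega(n^2)$ bound for dynamic streams, sharpening~\cite{AKLY16}. Khanna, Konrad, and Dark~\cite{KKD25} determined the space needed when there are at most $K$ deletions. These lower bounds rely on the algorithm not knowing which edges will be deleted. In a sliding window, the deletion time of each edge is known when it arrives, so those arguments do not apply.

\subparagraph*{Ruzsa--Szemer\'edi Graphs.}
A Ruzsa--Szemer\'edi graph is an edge-disjoint union of large induced matchings~\cite{RS78}. Goel, Kapralov, and Khanna~\cite{GKK12} introduced their use in streaming lower bounds for matching: the stream presents many induced matchings, and only later reveals which one matters. Kapralov~\cite{Kap13} repeated this over several phases, after each of which a hidden set of vertices stops receiving edges. This line of work led to the optimal bound of Assadi, Jiang, and Xiang~\cite{AJX26a,AJX26b}. We use both of these devices. We also use the principle, familiar from lower bounds for vertex cover~\cite{DK20}, that an algorithm must cover the edges it cannot rule out. Our graphs are indexed by a family of sets with small pairwise intersections, an idea we take from Fischer et al.~\cite{FLNRRS02}, but they are highly unbalanced. Related structures are studied in coded caching~\cite{STD17}.

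\section{Technical Overview}

Any single window is easy, since the greedy algorithm handles it. A hard instance must therefore contain many windows whose answers cannot share edges. The difficulty is that a graph typically has a great many maximal matchings, and the algorithm may choose among them. Our stream consists of $R$ rounds, and the $t$-th query concerns the rounds $t,\dots,R$. We want every answer to this query that a small-space algorithm can give to contain many edges of round $t$.

\subparagraph*{Forcing Vertices to Be Matched.}
The left vertices come in classes of $\rho$ copies, and every edge is attached to a random copy in its class. Round $t$ contains a hidden set of right vertices, the \emph{trap}, which receives no edges in later rounds. Each trap vertex has one \emph{special} edge, leading to a class of its own. All its other edges lead to a common set that is much smaller than the trap. Hence most trap vertices can be matched only by their special edge, and a maximal matching must then match the left endpoint of that edge.

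The trap is chosen after round $t$ has been read, so the algorithm knows almost nothing about which copies carry the special edges. To be safe, it has to match more than half of the copies in most of these classes. In this way, a trap of about $m$ vertices forces $\Omega(\rho m)$ left vertices to be matched. The gain of $\rho$ is essential, because a trap vertex is used up after one round, whereas the left vertices can be reused.

\subparagraph*{Making Later Rounds Useless.}
The forced vertices also take part in many later rounds. We arrange that all their later edges lead to a set that is too small to match them. The answer to query $t$ then contains $\Omega(\rho m)$ edges of round $t$. Each such edge reveals its random copy, and summing over the rounds gives a lower bound of $\Omega(R\rho m)$ bits.

Both steps need a graph with many vertex sets, each of which has a large matching but only few neighbors outside that matching. Section~\ref{sec:rs} constructs such graphs. The hard instance is a product of two of them: an \emph{inner} graph hides the trap within a round, and an \emph{outer} graph determines which vertices take part in each round. The total number of vertices is only $O(R^{\gamma}\rho m)$.

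\subparagraph*{The Algorithm.}
Running the greedy algorithm backwards over a buffered block gives nested maximal matchings for all suffixes of the block. Consecutive matchings in this chain differ in two matched vertices. When we extend them all by a later block, we can keep this difference at two vertices, while the difference in edges grows by at most four. Storing only the differences, we need $O(z^2n)$ words for $z$ blocks, and we balance this against the size of the buffer. This also explains why the lower bound needs many rounds: a constant number of players, each holding a segment of the stream, can solve the problem with $O(n)$ words of one-way communication.

\section{Unbalanced Ruzsa--Szemer\'edi Graphs}\label{sec:rs}

A matching in a graph is \emph{induced} if no other edge of the graph joins two vertices that it covers.

\begin{definition}
An \emph{$(N,\Delta,r,\eps)$-graph} is a bipartite graph with a \emph{small side} of $N$ vertices and a \emph{large side} of $\Delta N$ vertices, whose edge set is partitioned into $r$ induced matchings, each covering all but at most $\eps N$ vertices of the small side.
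\end{definition}

We need $\eps$ to be close to $1/\Delta$ and $r$ to be an arbitrary power of $\Delta$, with $N$ still polynomial in $\Delta$.

\begin{lemma}\label{lem:rs}
For all integers $\ell\ge2$ and $\kappa\ge1$ there is an integer $\beta\ge1$ with the following property. For every power of two $x\ge2$ and every positive multiple $N$ of $x^\beta$, there is an $(N,x^\ell,x^\kappa,x^{1-\ell})$-graph.
\end{lemma}

\begin{proof}
Choose $\sigma\in(0,1/2)$ with $H_2(\sigma)\le1/\ell$, where $H_2$ is the binary entropy function. Choose an integer $D$ with $D^\sigma\ge2^{\kappa+1}$, and set $\beta=\ell D$. By taking disjoint unions, it suffices to treat $N=x^\beta$. Let $w=\ell\log_2x$, so that $2^w=x^\ell$.

A word in $[D]^w$ agrees in more than $\sigma w$ positions with at most $2^wD^{(1-\sigma)w}$ words, including itself. Since $D^{\sigma w}/2^w\ge2^{\kappa w}\ge x^\kappa$, we can greedily select $x^\kappa$ words that pairwise agree in at most $\sigma w$ positions. Identify a word $\alpha$ with the set $\{(i,\alpha_i):i\in[w]\}$. We obtain a family $\mathcal F$ of $x^\kappa$ subsets of $[w]\times[D]$, each of size $w$, with pairwise intersections of size at most $\sigma w$.

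The small side is $V=\{0,1\}^{[w]\times[D]}$, which has $x^\beta$ vertices. The large side is $U=V\times\{0,1\}^w$. For $\alpha\in\mathcal F$ and $v\in V$, let $v|_\alpha\in\{0,1\}^w$ be the restriction of $v$ to $\alpha$, and let $v^{\alpha}$ be $v$ with all coordinates in $\alpha$ set to zero. The map $g_\alpha(v)=(v^\alpha,v|_\alpha)$ from $V$ to $U$ is injective. Hence
\[
 M_\alpha=\bigl\{\{v,g_\alpha(v)\} : v|_\alpha\text{ has more than $\sigma w$ ones}\bigr\}
\]
is a matching, and our graph is the union of these matchings. The fraction of $V$ that $M_\alpha$ does not cover is
\[
 2^{-w}\sum_{i\le\sigma w}\binom wi\le 2^{(H_2(\sigma)-1)w}\le x^{1-\ell}.
\]

Consider an edge $\{v,g_{\alpha'}(v)\}$ of $M_{\alpha'}$ with $\alpha'\ne\alpha$, and suppose that $M_\alpha$ covers $g_{\alpha'}(v)$. Then $v^{\alpha'}$ vanishes on $\alpha$. So all ones of $v$ within $\alpha$ lie in $\alpha\cap\alpha'$, there are at most $\sigma w$ of them, and $M_\alpha$ does not cover $v$. Thus $M_\alpha$ never covers both endpoints of an edge of $M_{\alpha'}$. This shows that the matchings are pairwise disjoint and induced.
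\end{proof}

\section{Lower Bounds in Sliding Windows}\label{sec:lower}

This section proves Theorems~\ref{thm:main} and~\ref{thm:hop}. We first analyze a construction with general parameters, and we choose their values in Section~\ref{sec:param}.

\subsection{The Hard Distribution}

The construction uses an integer $\rho\ge2$ and two graphs.
\begin{itemize}
\item The \emph{outer graph} is an $(N,\Delta,R,\eps)$-graph with large side $A$, small side $P$, and matchings $M_1,\dots,M_R$. We write its edges as $e=(a,p)\in A\times P$.
\item The \emph{inner graph} is an $(N',\Delta',r,\eps')$-graph with small side $B$, large side $Q$, and matchings $M'_1,\dots,M'_r$, whose union is $E'$. We write its edges as $f=(b,q)\in B\times Q$.
\end{itemize}
Let $m=NN'$. We assume that
\begin{equation}\label{eq:param}
 \eps\le\tfrac1{16},\qquad \eps'\rho\le\tfrac18,\qquad \eps(\Delta'+R)\le\tfrac\rho8,\qquad r=\rho R,\qquad m\ge12,
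\end{equation}
and that $n$, $L$, and $h$ satisfy
\begin{equation}\label{eq:fit}
 (\rho\Delta+\Delta'+R)\,m\le n/2,\qquad rm\le h,\qquad Rh\le L\le n^2/50.
\end{equation}

\subparagraph*{Vertices.}
The left vertices are the triples in $A\times B\times[\rho]$. The $\rho$ vertices $(a,b,\cdot)$ form the \emph{class} $(a,b)$. The pairs in $P\times Q$ are called \emph{slots}, and at every moment each slot is occupied by one right vertex. The right vertices are the initial occupants, one per slot, together with a \emph{reserve} vertex for each triple in $[R]\times P\times B$. In total there are $(\rho\Delta+\Delta'+R)m\le n/2$ left and right vertices.

\subparagraph*{Rounds.}
For $t=1,\dots,R$, round $t$ proceeds as follows. All random choices are uniform and independent.
\begin{enumerate}
\item For every $e=(a,p)\in M_t$ and $f=(b,q)\in E'$, in a fixed order, choose $C_t(e,f)\in[\rho]$. Append to the stream the edge between $(a,b,C_t(e,f))$ and the occupant of slot $(p,q)$. We say that $(e,f)$ \emph{generates} this edge.
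\item Choose $i_t\in[r]$. The pairs $(e,f)\in M_t\times M'_{i_t}$ are the \emph{special pairs} of round $t$. For each special pair $((a,p),(b,q))$, call the occupant of slot $(p,q)$ its \emph{trap vertex}. Remove this vertex from the slot permanently, and replace it by the reserve vertex $(t,p,b)$.
\end{enumerate}
The class of a pair $((a,p),(b,q))$ is $(a,b)$. Since $M_t$ and $M'_{i_t}$ are matchings, distinct special pairs of round $t$ have distinct classes, distinct trap vertices, and distinct replacements.

\begin{observation}\label{obs:unique}
For fixed $i_1,\dots,i_R$, the endpoints of a generated edge determine the pair $(e,f)$ and the round that generated it. In particular, no edge is repeated.
\end{observation}

\begin{proof}
The left endpoint determines $(a,b)$. The right endpoint determines $(p,q)$, because it occupies only one slot during the entire stream. Finally, $e=(a,p)$ lies in only one matching $M_t$.
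\end{proof}

\subparagraph*{Padding and Queries.}
Each round has at most $N\cdot rN'=rm\le h$ edges. We pad each round to exactly $h$ edges, and after round $R$ we pad the stream to length $L+(R-1)h\le2L$. The padding edges are distinct, fixed in advance, and taken from a complete bipartite graph with $\lfloor n/4\rfloor$ otherwise unused vertices on each side. There are enough of them: \eqref{eq:param} and~\eqref{eq:fit} give $n\ge20$, and so $\lfloor n/4\rfloor^2\ge n^2/25\ge2L$.

Let $G_t$ be the graph of the edges generated in rounds $t,\dots,R$. Since $Rh\le L$, the window at time $\tau_t=L+(t-1)h$ is the vertex-disjoint union of $G_t$ and some padding edges. We let $O_t$ denote the answer of the algorithm at time $\tau_t$, restricted to the left and right vertices. If the answer is correct, then $O_t$ is a maximal matching of $G_t$.

\subsection{The Structure of Maximal Matchings}

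Fix a round $t$. Let $A_t\subseteq A$ be the set covered by $M_t$, and let $B_t\subseteq B$ be the set covered by $M'_{i_t}$. Define
\[
 X_t=A_t\times B\times[\rho]\qquad\text{and}\qquad Z_t=A_t\times(B\setminus B_t)\times[\rho].
\]
By~\eqref{eq:param}, we have $|Z_t|\le N\cdot\eps'N'\cdot\rho\le m/8$. The next two lemmas use the inner and the outer graph, respectively.

\begin{lemma}\label{lem:trap}
Let $y$ be the trap vertex of a special pair $(e,f)$ of round $t$. Every edge of $G_t$ at $y$, except the one generated by $(e,f)$, has its left endpoint in $Z_t$.
\end{lemma}

\begin{proof}
Write $e=(a,p)$ and $f=(b,q)$. The vertex $y$ receives no edges after round $t$, so all its edges in $G_t$ are generated in round $t$, when it occupies slot $(p,q)$. The only edge of $M_t$ at $p$ is $e$. Hence any other edge at $y$ is generated by a pair $(e,(b',q))$ with $b'\ne b$. The induced matching $M'_{i_t}$ covers $q$ and does not contain $(b',q)$, so $b'\notin B_t$.
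\end{proof}

\begin{lemma}\label{lem:later}
The edges of rounds $t+1,\dots,R$ join $X_t$ to at most $\rho m/8$ right vertices.
\end{lemma}

\begin{proof}
Such an edge is generated by a pair $((a,p),f)$ with $a\in A_t$ and $(a,p)\notin M_t$. Since $M_t$ is induced, it does not cover $p$, which leaves at most $\eps N$ possibilities for $p$. For a given $p$, the slots $(p,\cdot)$ are only ever occupied by their $\Delta'N'$ initial occupants and by at most $RN'$ reserve vertices. The total is at most $\eps(\Delta'+R)m\le\rho m/8$.
\end{proof}

We now describe what an answer reveals about the random choices $C_t$. Let $O$ be any set of vertex pairs. The \emph{list} of a class $(a,b)$ is the set of $c\in[\rho]$ for which $(a,b,c)$ occurs in $O$. With respect to $O$, a special pair of round $t$ is
\begin{itemize}
\item \emph{blocked} if $O$ joins its trap vertex to a vertex of $Z_t$;
\item \emph{heavy} if the list of its class has more than $\rho/2$ elements;
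\item \emph{exposed} if it is neither blocked nor heavy.
\end{itemize}
Furthermore, a pair $((a,p),(b,q))\in M_t\times E'$, special or not, is \emph{used} if $O$ joins some vertex $(a,b,c)$ to the vertex that occupies slot $(p,q)$ in step~1 of round $t$. Its \emph{claimed copy} is the smallest such $c$. All these notions depend only on $O$ and $i_1,\dots,i_R$. In particular, they can be evaluated without knowing $C_t$.

\begin{lemma}\label{lem:structure}
Let $O$ be a maximal matching of $G_t$, with $\xi$ exposed pairs and $\eta$ used pairs in round $t$. Then the following hold.
\begin{enumerate}
\item[(i)] For every exposed pair $(e,f)$, the list of its class contains $C_t(e,f)$.
\item[(ii)] For every used pair $(e,f)$, the claimed copy equals $C_t(e,f)$.
\item[(iii)] $\xi+2\eta/\rho\ge m/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), let $\{v,y\}$ be the edge generated by $(e,f)$, where $y$ is the trap vertex. If $y$ is matched, then by Lemma~\ref{lem:trap} it is matched to $v$, as the pair is not blocked. If $y$ is unmatched, then $v$ is matched by maximality. In both cases $v$ occurs in $O$.

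Claim (ii) follows from Observation~\ref{obs:unique}, since every pair in $O$ is an edge of $G_t$. The same observation shows that $\eta$ is the number of edges of $O$ generated in round $t$.

For (iii), note that $\eps'\le1/16$, so there are at least $(1-\eps)(1-\eps')m\ge7m/8$ special pairs. Their trap vertices are distinct, so at most $|Z_t|\le m/8$ of them are blocked. By Lemma~\ref{lem:later}, at most $\eta+\rho m/8$ vertices of $X_t$ are matched. The classes of the special pairs are disjoint subsets of $X_t$, so at most $2\eta/\rho+m/4$ special pairs are heavy. Therefore
\[
 \xi\ge\frac{7m}8-\frac m8-\frac{2\eta}\rho-\frac m4=\frac m2-\frac{2\eta}\rho.\qedhere
\]
\end{proof}

\subsection{Bounding the Exposed and Used Pairs}

Every exposed or used pair rules out at least half of the possible values of one random choice. We bound how often this can succeed by a counting argument of the kind used for the augmented indexing problem.

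A \emph{guess} for a vector $C\in[\rho]^I$ consists of a set $J\subseteq I$ and, for every $j\in J$, a set $\Lambda_j\subseteq[\rho]$ of size at most $\rho/2$. Its \emph{score} is $|J|$ if $C(j)\in\Lambda_j$ for all $j\in J$, and $0$ otherwise.

\begin{lemma}\label{lem:guess}
Let $\Gamma,D_1,\dots,D_k$ be independent random variables, where $D_i$ is uniform on $[\rho]^{I_i}$ for a finite set $I_i$. Let $W\in\{0,1\}^s$ be a function of all of them. For every $i$, let $Y_i$ be the score of a guess for $D_i$ that is a function of $(W,\Gamma,D_1,\dots,D_{i-1})$. Then $\sum_i\Ex[Y_i]\le s+k$.
\end{lemma}

\begin{proof}
Condition on $\Gamma$. For a fixed string $w\in\{0,1\}^s$, let $Y_i^w$ be the score obtained when $w$ is substituted for $W$. It is a function of $D_1,\dots,D_i$. A fixed guess with index set $J$ is correct with probability at most $2^{-|J|}$, and hence
\[
 \Ex\bigl[2^{Y_i^w}\bigm| D_1,\dots,D_{i-1}\bigr]\le2.
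\]
By induction on $k$, we get $\Ex[2^{\sum_iY_i^w}]\le2^k$. Consequently,
\[
 \Ex\bigl[2^{\sum_iY_i}\bigr]\le\sum_{w\in\{0,1\}^s}\Ex\bigl[2^{\sum_iY_i^w}\bigr]\le2^{s+k},
\]
and Jensen's inequality completes the proof.
\end{proof}

Fix an algorithm with hop $h$ and space $s$, and run it on the random stream. If its answer at time $\tau_t$ is correct, let $\xi_t$ and $\eta_t$ be the numbers of exposed and used pairs of round $t$ with respect to $O_t$. Otherwise, set $\xi_t=\eta_t=0$. We apply Lemma~\ref{lem:guess} first to the state just before a trap is chosen, and then to the state after all the rounds.

\begin{lemma}\label{lem:exposed}
For every $t\in[R]$, we have $\Ex[\xi_t]\le s/r+1$.
\end{lemma}

\begin{proof}
For $i\in[r]$, let $D_i$ be the restriction of $C_t$ to $M_t\times M'_i$. Let $\Gamma$ consist of the random string of the algorithm and of $C_u$ and $i_u$ for all $u\ne t$. Let $W$ be the state at time $th$, at the end of the padded round $t$. This state is a function of $\Gamma,D_1,\dots,D_r$, and the variables $i_t,\Gamma,D_1,\dots,D_r$ are independent.

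After time $th$ and up to time $\tau_t$, the algorithm sees only padding edges, arriving edges of rounds after $t$, and departing edges of rounds before $t$. All of these are determined by $\Gamma$ and $i_t$. For every $i\in[r]$, we can therefore compute from $(W,\Gamma)$ the answer $O_t$ that would be given if $i_t=i$. The exposed pairs of this answer, with the lists of their classes, form a guess for $D_i$. Let $Y_i$ be its score.

By Lemma~\ref{lem:structure}(i), we have $\xi_t\le Y_{i_t}$. The index $i_t$ is uniform and independent of $(Y_1,\dots,Y_r)$, so Lemma~\ref{lem:guess} gives $\Ex[\xi_t]\le\frac1r\sum_i\Ex[Y_i]\le(s+r)/r$.
\end{proof}

\begin{lemma}\label{lem:used}
We have $\sum_{t=1}^R\Ex[\eta_t]\le s+R$.
\end{lemma}

\begin{proof}
Let $D_t=C_t$ for $t\in[R]$. Let $\Gamma$ consist of the random string and $i_1,\dots,i_R$, and let $W$ be the state at time $L$. After time $L$ and up to time $\tau_t$, the algorithm sees only padding edges and departing edges of rounds before $t$. Hence $O_t$ is a function of $(W,\Gamma,D_1,\dots,D_{t-1})$. The used pairs of round $t$, each with the singleton containing its claimed copy, form a guess for $D_t$, because $\rho\ge2$. By Lemma~\ref{lem:structure}(ii), its score is at least $\eta_t$. Now apply Lemma~\ref{lem:guess}.
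\end{proof}

\begin{corollary}\label{cor:space}
Under~\eqref{eq:param} and~\eqref{eq:fit}, every algorithm with hop $h$ has space $s\ge\rho Rm/18$.
\end{corollary}

\begin{proof}
Each answer is correct with probability at least $2/3$, so Lemma~\ref{lem:structure}(iii) gives $\Ex[\xi_t]+\frac2\rho\Ex[\eta_t]\ge m/3$ for every $t$. Averaging over $t$ and using Lemmas~\ref{lem:exposed} and~\ref{lem:used}, we obtain
\[
 \frac m3\le\frac sr+1+\frac2\rho\Bigl(\frac sR+1\Bigr)\le\frac{3s}{\rho R}+2.
\]
The claim follows since $2\le m/6$.
\end{proof}

\subsection{Choosing the Parameters}\label{sec:param}

\begin{proof}[Proof of Theorem~\ref{thm:hop}]
Let $j=\lceil5/\gamma\rceil$, and let $x$ be the largest power of two with $x^j\le k$. Taking $k_0$ large ensures that $x\ge16$. Set
\[
 \rho=R=x^j,\qquad r=x^{2j},\qquad \Delta=x^4,\qquad \eps=x^{-3},\qquad \Delta'=x^{j+2},\qquad \eps'=x^{-j-1}.
\]
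Lemma~\ref{lem:rs} provides the outer graph, with $(\ell,\kappa)=(4,j)$, and the inner graph, with $(\ell,\kappa)=(j+2,2j)$. Moreover, $m=NN'$ can be any positive multiple of $x^\beta$, where $\beta$ is the sum of the two exponents given by that lemma and depends only on $j$. We have
\[
 \eps'\rho=1/x\le1/8\qquad\text{and}\qquad \eps(\Delta'+R)\le2x^{j-1}\le\rho/8,
\]
and the other conditions in~\eqref{eq:param} are immediate.

Set $c=1/(j+5+\beta)$. Since $4\le x\le k\le n^c$, we have $4x^{j+4+\beta}\le n$. We can thus choose a multiple $m$ of $x^\beta$ with
\[
 \frac n{8x^{j+4}}\le m\le\frac n{4x^{j+4}}.
\]
Then $(\rho\Delta+\Delta'+R)m\le2x^{j+4}m\le n/2$. Also $rm\le x^{j-4}n\le kn\le h$ and $Rh\le kh\le L$, so~\eqref{eq:fit} holds. Corollary~\ref{cor:space} and the inequality $x>k^{1/j}/2$ give
\[
 s\ge\frac{x^{2j}m}{18}\ge\frac{x^{j-4}\,n}{144}\ge\frac{n\,k^{1-4/j}}{144\cdot2^j}.
\]
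As $4/j\le4\gamma/5$, this is at least $nk^{1-\gamma}$ when $k_0$ is large enough. The streams in the construction are bipartite, and they repeat no edge by Observation~\ref{obs:unique}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $c$ and $k_0$ from Theorem~\ref{thm:hop}, and set $d=\min\{L/n,n^c\}$, $k=\lfloor\sqrt d\rfloor$, and $h=kn$. The assumptions imply $n\ge50d_0$, so by choosing $d_0$ large we can make $d$ exceed any given constant. In particular, we may assume that $k\ge k_0$ and $d^{\gamma/2}\ge2$. We also have $k\le n^c$ and $kh\le dn\le L$. A sliding-window algorithm is in particular an algorithm with hop $h$, so its space is at least
\[
 nk^{1-\gamma}\ge\tfrac12\,n\,d^{(1-\gamma)/2}\ge n\,d^{1/2-\gamma}.\qedhere
\]
\end{proof}

\section{Maintaining a Maximal Matching in Subquadratic Space}\label{sec:upper}

This section proves Theorem~\ref{thm:upper}. We write $V(M)$ for the set of vertices covered by a matching $M$, and $\sd$ for symmetric difference. We use the standard way of repairing a maximal matching after a vertex update. Its important feature here is that it changes the set of unmatched vertices by only one vertex.

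\begin{lemma}\label{lem:repair}
Let $G$ be a graph on $[n]$, let $F,F'\subseteq[n]$, and let $K$ be a maximal matching of $G[F]$. Using $O(n)$ words in addition to $G$, one can compute a maximal matching $K'$ of $G[F']$ such that
\[
 |K\sd K'|\le2\,|F\sd F'|\qquad\text{and}\qquad \bigl|(F\setminus V(K))\sd(F'\setminus V(K'))\bigr|\le|F\sd F'|.
\]
\end{lemma}

\begin{proof}
By the triangle inequality, it suffices to add or remove a single vertex $v$. Call the vertices of $F\setminus V(K)$ \emph{free}. Maximality means that the free vertices form an independent set.

Suppose that $v$ is added. If it has a free neighbor $u$, we add the edge $\{u,v\}$, and the free set loses $u$. Otherwise, the free set gains $v$ and remains independent.

Suppose that $v$ is removed. If it is free, then the free set loses $v$. If it is matched to a vertex $u$, we remove both $u$ and $v$ together with their edge, which leaves the free set unchanged. We then add $u$ back as in the previous case. Every case changes at most two edges and exactly one free vertex.
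\end{proof}

If $L\le n$, the algorithm stores the window. Otherwise, let $\lambda=\lceil n^{1/3}L^{2/3}\rceil$, so that $n\le\lambda\le L$. We cut the stream into consecutive \emph{blocks} of $\lambda$ edges. The current incomplete block is kept in a buffer. For every complete block that still has an edge in the window, we keep a \emph{summary}.

The summary of a block has two parts. The first is the sequence $g_1,\dots,g_\mu$ of edges selected by the greedy algorithm when it scans the block from newest to oldest, together with their positions in the block. Here $\mu\le n/2$. The second is a sequence of matchings $M_0,\dots,M_\mu$, stored as $M_0$ and the differences $M_{i-1}\sd M_i$.

\subparagraph*{Invariants.}
Suppose that $z$ complete blocks follow the summarized block, and let $G^+$ be the graph of their edges. For all applicable $i$, we maintain the following.
\begin{enumerate}
\item[(I1)] $M_i$ consists of $g_1,\dots,g_i$ and edges of $G^+$, and it covers an endpoint of every edge of $G^+$.
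\item[(I2)] $|V(M_{i-1})\sd V(M_i)|\le2$.
\item[(I3)] $|M_{i-1}\sd M_i|\le1+4z$.
\end{enumerate}

\subparagraph*{Update Procedure.}
An arriving edge is appended to the buffer. When the buffer holds a complete block $G$, we update every existing summary as follows. Let $F_i=[n]\setminus V(M_i)$. Compute a maximal matching $K_0$ of $G[F_0]$. For $i=1,\dots,\mu$, use Lemma~\ref{lem:repair} to turn $K_{i-1}$ into a maximal matching $K_i$ of $G[F_i]$. Replace each $M_i$ by $M_i\cup K_i$. Afterwards, we create the summary of $G$ itself, with $M_i=\{g_1,\dots,g_i\}$, and empty the buffer.

\subparagraph*{Handling Expirations.}
A summary is discarded when the last edge of its block leaves the window.

\subparagraph*{Answering Queries.}
If the whole window is in the buffer, we run the greedy algorithm on it. Otherwise, we take the summary of the block in which the window begins. Its edges $g_j$ that are still in the window form a prefix $g_1,\dots,g_i$, possibly empty. We extend $M_i$ greedily by the edges in the buffer and report the result.

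\begin{proof}[Proof of Theorem~\ref{thm:upper}]
A new summary satisfies the invariants with $z=0$. Consider its update by a block $G$. Since $K_i$ is a maximal matching of $G[F_i]$, the set $M_i\cup K_i$ is a matching that covers an endpoint of every edge of $G$, which preserves (I1). By (I2), we have $|F_{i-1}\sd F_i|\le2$. The vertices left unmatched by $M_i\cup K_i$ are $F_i\setminus V(K_i)$, so Lemma~\ref{lem:repair} preserves (I2). It also gives $|K_{i-1}\sd K_i|\le4$, which preserves (I3).

Now consider a query that is answered from a summary. The window consists of a suffix of the summarized block, the graph $G^+$, and the buffer. The edges $g_1,\dots,g_i$ are exactly those that the backward scan selected within this suffix, so they form a maximal matching of it. By (I1), the matching $M_i$ lies in the window and covers an endpoint of every edge of the suffix and of $G^+$. The greedy extension does the same for the buffer. Hence the reported matching is maximal.

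Finally, every stored summary has $z<L/\lambda$, so there are $O(L/\lambda)$ summaries. By (I3), each takes $O(nL/\lambda)$ words. To update a summary, we decode its matchings in order and write out the new differences as we go, which needs $O(n)$ words beyond the old and new encodings. The total space is $O(\lambda+n(L/\lambda)^2)=O(n^{1/3}L^{2/3})$ words.
\end{proof}

\end{document}
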